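\documentclass[10pt]{article}
\usepackage{amsmath}
\usepackage{amsfonts}

\newtheorem{prop}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{defn}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\def\pf{\noindent{\it Proof.}\quad}
\def\qed{\hfill q.e.d.\medskip}
\def\sub#1#2{\medskip\noindent{\bf #1.} #2.\par\noindent}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\cO{{\cal O}}
\def\cM{{\cal M}}
\def\cT{{\cal T}}
\def\cC{{\cal C}}
\def\sP{\mathsf{P}}
\def\ch{\operatorname{ch}}
\def\Asym{\operatorname{Asym}}

\title{Classification of Local Operators in\\ SU(2) Invariant Thirring Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
All solutions of exponential growth of the form factor axioms for the
$SU(2)$ invariant Thirring model are determined, with no integral
representation assumed. Those bounded by $e^{a\beta}$ at $\beta\to+\infty$
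and by $e^{-b\beta}$ at $\beta\to-\infty$ form a space of dimension
$4^{a+b}$, whose character is a product of two level one Demazure
characters. The completeness conjecture of Jimbo, Miwa, Mukhin and Takeyama
follows for form factors of exponential growth.
\end{abstract}

\section{Introduction}
The subject of this paper is the space of solutions of the form factor axioms
for the $SU(2)$ invariant Thirring model ($SU(2)$ ITM).
In \cite{NT} Nakayashiki and Takeyama constructed solutions of arbitrary
charge from initial form factors of a special shape. They left open the
description of all solutions and the calculation of their character.
We give both, for solutions which grow at most exponentially in the
rapidities.

For a scalar S-matrix the axioms \cite{S1} reduce to recursions for symmetric
polynomials, and the solutions of several models have been counted according
to their high energy growth \cite{CM,K,DN}.
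For $SU(2)$ ITM one starts instead from hypergeometric integrals, labelled by
polynomials called cycles \cite{S2,NPT,NT}.
The cycles are now well understood. Nakayashiki found a basis and the
character of the minimal cycles \cite{N1} and extended them to all particle
numbers \cite{N2}. Jimbo, Miwa and Takeyama rederived the character by
representation theory \cite{JMT}. Jimbo, Miwa, Mukhin and Takeyama treated both
chiralities, in terms of sequences called $\infty$-cycles \cite{JMMT}.
In \cite{FJKMMT} the space of $\infty$-cycles was identified with a completed
tensor product of modules of level $1$ and $-1$ over
$U_{\sqrt{-1}}(\widehat{sl}_2)$.

These are theorems about polynomials. That they account for all solutions
of the axioms is a conjecture in \cite{JMMT} and an Ansatz in \cite{JMT}.
Even the statement that a pole-free integral comes from a minimal cycle is
only assumed in \cite{N1,N2,JMMT}. Tarasov's completeness theorem \cite{T}
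does not decide these questions, because it allows arbitrary periodic
meromorphic coefficients and so controls neither poles nor growth.

Let us describe the result. Denote by $\cO^{a,b}$ the space of all solutions
$(f_n)$ of the axioms such that every $f_n$ is $O(e^{a\beta_n})$ at $+\infty$
and $O(e^{-b\beta_n})$ at $-\infty$ in the physical strip. Here $2a$ and $b$
are non-negative integers, and $n\equiv 2a \bmod 2$. We prove that $\cO^{a,b}$
is finite dimensional and that its character with respect to spin and weight is
\begin{equation}
\ch\cO^{a,b}=\chi_a(q,z)\,\chi_b(q^{-1},z),\qquad
\chi_a(q,z)=\sum_{c=-a}^{a}q^{c^2}z^{2c}
\begin{bmatrix}2a\\ a+c\end{bmatrix}_q ,
\label{char}
\end{equation}
where $c$ runs in steps of one. The $\chi_a$ are level one Demazure characters
of $\widehat{sl}_2$. We also obtain explicit form factors spanning the highest
weight vectors of $\cO^{a,b}$, and all linear relations among them.
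For $a\to\infty$ formula (\ref{char}) becomes a truncated character of the kind
found for minimal cycles in \cite{JMMT}.

The proof has two parts. First we replace a cycle by its values at the
roots of its denominator. This turns the residue axiom into the cancellation
property of supersymmetric polynomials, and the growth into their degree.
Then we choose $n$-particle solutions of smallest possible degree and
show that their determinant has no superfluous zeros.
By Cramer's rule every other pole-free solution is a combination of them with
Laurent polynomial coefficients of controlled degree.

Several ingredients are borrowed. The kernel of the integral and its residue
are quoted from \cite{T} and \cite{NT,JMMT}. Comparing the degree of a
determinant with its forced zeros is Nakayashiki's method for minimal cycles
\cite{N1}; here it is applied also to the integrals. Our basis is modelled on the
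descent monomials of Garsia and Stanton \cite{GS}. For Laurent supersymmetric
polynomials see \cite{Se,HR}. Without the bounds on degrees, the lifting
and the freeness in Propositions \ref{lift} and \ref{basis} are known from
\cite{N1,N2,JMMT}. What is new is the two-sided control of growth and the
completeness. Throughout, a local operator means a solution of the axioms.
We do not discuss the convergence of the resulting correlation functions,
semi-local operators, or the sine-Gordon model.

Section 2 contains the axioms and section 3 the results which we quote.
The main theorem is stated in section 4 and proved in section 5.
In section 6 we deduce the conjectures on cycles.
Appendix A lists the operators in $\cO^{1,1}$.

\section{SU(2) ITM}

\sub{2.1}{Model}
Let $V=\C v_+\oplus\C v_-$ be the vector representation of $sl_2$, with $v_\pm$
of weight $\pm1$, and let $\sP$ be the permutation of $V\otimes V$. The S-matrix is
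$S=S_0\widehat S$, where
\[
\widehat S(\beta)=\frac{\beta-\pi i\sP}{\beta-\pi i},\qquad
S_0(\beta)=
\frac{\Gamma(\frac12+\frac{\beta}{2\pi i})\Gamma(-\frac{\beta}{2\pi i})}
{\Gamma(\frac12-\frac{\beta}{2\pi i})\Gamma(\frac{\beta}{2\pi i})}.
\]
We put $x_j=e^{\beta_j}$ and $\beta'=(\beta_1,\dots,\beta_{n-1})$.
By {\it the strip} we mean the closed region
$0\le\operatorname{Im}\beta_n\le2\pi$. The limits $x_n\to\infty$ and $x_n\to0$
are taken with $\beta_n$ in the strip and $\beta'$ fixed and real.
``Almost all $\beta'$'' refers to Lebesgue measure on $\mathbb{R}^{n-1}$, so
that a proper analytic subset of $\C^{n-1}$ can be ignored.

\sub{2.2}{Axioms for locality}
A {\it local operator} is a sequence $f=(f_n)$ of meromorphic functions
$f_n:\C^n\to V^{\otimes n}$ with the following properties. The index $n\ge0$
runs either over the even or over the odd integers.

\medskip\noindent
(I). $\sP_{j,j+1}S_{j,j+1}(\beta_j-\beta_{j+1})f_n(\beta_1,\dots,\beta_n)
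=f_n(\dots,\beta_{j+1},\beta_j,\dots)$.

\medskip\noindent
(II). $\sP_{n-1,n}\cdots\sP_{1,2}\,f_n(\beta_1-2\pi i,\beta_2,\dots,\beta_n)
=e^{-n\pi i/2}f_n(\beta_2,\dots,\beta_n,\beta_1)$.

\medskip\noindent
(III). For almost all $\beta'$ the function $f_n$ is holomorphic on the strip,
apart from at most simple poles at $\beta_n=\beta_j+\pi i$. With
$\mathbf e_0=v_+\otimes v_--v_-\otimes v_+$,
\begin{multline}
\operatorname*{res}_{\beta_n=\beta_{n-1}+\pi i}f_n
=\big(I+e^{-n\pi i/2}S_{n-1,n-2}(\beta_{n-1}-\beta_{n-2})\cdots
S_{n-1,1}(\beta_{n-1}-\beta_1)\big)\\
\times f_{n-2}(\beta_1,\dots,\beta_{n-2})\otimes\mathbf e_0 .
\label{res}
\end{multline}
For even $n$ these are the axioms of \cite{NT}, up to a rescaling of the $f_n$
and with regularity on the boundary of the strip made explicit.
The odd sector is that of \cite{JMMT}.

Some bound on the growth is needed for a classification, since the axioms are
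preserved by the factor $\exp(x_1+\dots+x_n)$. We use the following one
({\it cf.} \cite[\S2.1]{JMT}). From now on $2a$ and $b$ are non-negative
integers and $n\equiv2a\bmod2$.

\medskip\noindent
(IV)$_{a,b}$. For almost all $\beta'$, $f_n=O(|x_n|^{a})$ as $x_n\to\infty$ and
$f_n=O(|x_n|^{-b})$ as $x_n\to0$. The implied constants may depend on $n$ and
$\beta'$.

\begin{defn}
$\cO^{a,b}$ is the space of local operators satisfying {\rm(IV)}$_{a,b}$ for
all $n$. $\cM^{a,b}_n$ is the space of meromorphic solutions $f_n$ of
{\rm(I), (II), (IV)}$_{a,b}$ which are holomorphic on the strip for almost all
$\beta'$.
\end{defn}

\sub{2.3}{Minimal form factors}
An operator is {\it $m$-minimal} if $f_n=0$ for $n<m$, and $f_m$ is then its
{\it initial form factor}. By (I) we can move $\beta_j$ to the position $n-1$,
and $S(\beta)$ is regular for real $\beta$. Hence the poles at all the points
$\beta_j+\pi i$ are simple, or absent, as soon as the pole at
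$\beta_{n-1}+\pi i$ is. In particular the initial form factor of an $m$-minimal
operator in $\cO^{a,b}$ lies in $\cM_m^{a,b}$.

Both spaces are $sl_2$-modules. An element has {\it spin} $s$ if the shift of
all $\beta_j$ by $\theta$ multiplies it by $e^{s\theta}$. In a character, a
basis vector of spin $s$ and weight $w$ contributes $q^sz^w$.

\section{Solutions of qKZ equation}

\sub{3.1}{Scalar factor}
With the double gamma function $\Gamma_2(x)=\Gamma_2(x|2\pi,2\pi)$ set
\[
\zeta(\beta)=\frac{\Gamma_2(3\pi-i\beta)\Gamma_2(\pi+i\beta)}
{\Gamma_2(2\pi-i\beta)\Gamma_2(i\beta)},\qquad
Z_n=e^{\frac n4\sum_j\beta_j}\prod_{j<k}\zeta(\beta_j-\beta_k).
\]
We have $\zeta(-\beta)=\zeta(\beta-2\pi i)=S_0(\beta)\zeta(\beta)$. Therefore
$Z_n\psi$ satisfies (I) and (II) if and only if
\begin{align}
&\sP_{j,j+1}\widehat S_{j,j+1}(\beta_j-\beta_{j+1})\psi(\beta_1,\dots,\beta_n)
=\psi(\dots,\beta_{j+1},\beta_j,\dots),\label{q1}\\
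&\sP_{n-1,n}\cdots\sP_{1,2}\,\psi(\beta_1-2\pi i,\beta_2,\dots,\beta_n)
=\psi(\beta_2,\dots,\beta_n,\beta_1).\label{q2}
\end{align}
In the region $-2\pi\le\operatorname{Im}\beta\le0$ the function $\zeta$ is
holomorphic, and its only zeros are simple ones at $0$ and $-2\pi i$.
Stirling's formula for $\Gamma_2$ gives
$\log|\zeta(\beta)|=\frac14|\operatorname{Re}\beta|+O(\log|\beta|)$ there, for large $|\beta|$.
Thus, for distinct real $\beta_1,\dots,\beta_{n-1}$, the function $Z_n$ is
holomorphic on the strip, its zeros are simple and lie at $\beta_j$ and
$\beta_j+2\pi i$, and
\begin{equation}
|Z_n|=|x_n|^{\frac n2-\frac14+o(1)}\quad(x_n\to\infty),\qquad
|Z_n|=|x_n|^{\frac14+o(1)}\quad(x_n\to0).
\label{Z}
\end{equation}

\sub{3.2}{Deformed cycles}
Let $R_n$ be the ring of symmetric Laurent polynomials in $x_1,\dots,x_n$, and
$R_n[r,s]$ its subspace in which the exponents of each variable lie in $[r,s]$.
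Let $\cC_n$ be the field of symmetric meromorphic functions which are
$2\pi i$-periodic in each $\beta_j$. A {\it cycle} is a skew-symmetric polynomial
$P(X_1,\dots,X_\ell|x_1,\dots,x_n)$ of degree at most $n-1$ in each $X_k$.
Its coefficients lie in $R_n$ unless we say otherwise. Cycles form an exterior
algebra, with
$X^{r_1}\wedge\dots\wedge X^{r_\ell}=\Asym(X_1^{r_1}\cdots X_\ell^{r_\ell})$, where
$\Asym$ is the alternating sum over permutations.
Put $\Theta_\pm(X)=\prod_j(1\pm x_jX)$ and define two cycles by
\begin{align*}
2\Xi_1&=\Theta_+(X)-(-1)^n\Theta_-(X),\\
2\Xi_2&=\big(\Theta_+(X_1)\Theta_+(X_2)-\Theta_-(X_1)\Theta_-(X_2)\big)
\frac{X_1-X_2}{X_1+X_2}\\
&\quad+(-1)^n\big(\Theta_+(X_1)\Theta_-(X_2)-\Theta_-(X_1)\Theta_+(X_2)\big).
\end{align*}

\sub{3.3}{Solutions}
For $M=\{m_1<\dots<m_\ell\}\subset\{1,\dots,n\}$ let $v_M\in V^{\otimes n}$ have
$v_-$ at the places in $M$ and $v_+$ elsewhere. For $2\ell\le n$ and
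$X_k=e^{-\alpha_k}$ set
\begin{align*}
\psi_P&=\sum_{|M|=\ell}v_M\int_{C^\ell}\prod_{k=1}^\ell\phi(\alpha_k)\,d\alpha_k\;
\Omega_M\,\frac{P}{\prod_k\Theta_-(X_k)},\qquad
\phi(\alpha)=\prod_{j=1}^n
\frac{\Gamma(\frac{\alpha-\beta_j+\pi i}{-2\pi i})}
{\Gamma(\frac{\alpha-\beta_j}{-2\pi i})},\\
\Omega_M&=\Asym\Big\{\prod_{k=1}^\ell\Big(\frac1{\alpha_k-\beta_{m_k}}
\prod_{j<m_k}\frac{\alpha_k-\beta_j+\pi i}{\alpha_k-\beta_j}\Big)
\prod_{k<k'}(\alpha_k-\alpha_{k'}+\pi i)\Big\}.
\end{align*}
The contour $C$ runs from $-\infty$ to $\infty$ and separates the points
$\beta_j-\pi i+2\pi i\Z_{\ge0}$ from the points $\beta_j-2\pi i\Z_{\ge0}$.
For $\ell=0$ we have $\psi_P=Pv_+^{\otimes n}$.
Let $W_{n,\ell}\subset V^{\otimes n}$ be the space of highest weight vectors of
weight $n-2\ell$. Its dimension is $K_{n,\ell}=\binom n\ell-\binom n{\ell-1}$.

We shall use two known theorems. The first is due to Nakayashiki, Pakuliak and
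Tarasov \cite{NPT} and to Tarasov \cite{T}; we state it as in \cite[\S2]{N1}.

\begin{theorem}\label{kernel}
Let $P$ be a cycle with coefficients in $\cC_n$, and $2\ell\le n$. Then $\psi_P$
is a meromorphic solution of {\rm(\ref{q1}), (\ref{q2})} with values in
$W_{n,\ell}$. It vanishes identically if and only if
$P=\Xi_1\wedge P_1+\Xi_2\wedge P_2$ for some cycles $P_1,P_2$ with coefficients
in $\cC_n$.
\end{theorem}

The second is proved in \cite[\S5]{NT} for even $n$. For the form given here, and
for odd $n$, see \cite{JMMT} and \cite[\S2]{N1}.

\begin{theorem}\label{residue}
For a cycle $P$ with $2\ell\le n$, the function $\psi_P$ has at most a simple pole at
$\beta_n=\beta_{n-1}+\pi i$. There are non-zero constants $\gamma_{n,\ell}$ such
that $f_n=\gamma_{n,\ell}Z_n\psi_P$ and
$f_{n-2}=\gamma_{n-2,\ell-1}Z_{n-2}\psi_{P'}$ satisfy {\rm(\ref{res})} whenever
the cycles $P,P'$ obey
\begin{multline}
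P(X_1,\dots,X_{\ell-1},t^{-1}|x_1,\dots,x_{n-2},t,-t)\\
=t^{1-n}\prod_{k<\ell}(1-t^2X_k^2)\,
P'(X_1,\dots,X_{\ell-1}|x_1,\dots,x_{n-2}).
\label{link}
\end{multline}
\end{theorem}

\section{Form factors}

\sub{4.1}{Cycles by interpolation}
We write $n=p+\ell$ and $w=p-\ell$. Let $\Lambda_{p,\ell}$ be the ring of Laurent
polynomials $G(u|y)$ which are symmetric in $u=(u_1,\dots,u_p)$ and in
$y=(y_1,\dots,y_\ell)$. It is an $R_n$-module through $x=(u,y)$.
For $|M|=\ell$ we put $x_M=(x_{m_1},\dots,x_{m_\ell})$ and
$G[M]=G(x_{M^c}|x_M)$.

\begin{lemma}\label{interp}
For $G\in\Lambda_{p,\ell}$ there is a unique cycle $P_G$ such that
\begin{equation}
P_G(y_1^{-1},\dots,y_\ell^{-1}|u,y)
=\prod_{k<k'}\Big(\frac{y_k}{y_{k'}}-\frac{y_{k'}}{y_k}\Big)
\prod_{k}y_k^{-p}\;G(u|y).
\label{PG}
\end{equation}
\end{lemma}

\pf Since $\prod(1+u_jt)=\prod(1+x_jt)/\prod(1+y_kt)$ and
$\prod u_j^{-1}=\prod y_k/\prod x_j$, the right hand side can be written as a
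skew-symmetric Laurent polynomial in $X_k=y_k^{-1}$ over $R_n$.
Reduce it modulo $\Theta_-(X_k)$ for each $k$. This is possible because the
first and last coefficients of $\Theta_-$ are units of $R_n$.
A cycle is determined by its values at the points $x_M^{-1}$, so it is unique.
\qed

For $p\ge\ell$ we set $f_G=\gamma_{n,\ell}Z_n\psi_{P_G}$.

\sub{4.2}{Towers}
Let $\Lambda^{a,b}_{p,\ell}\subset\Lambda_{p,\ell}$ consist of those $G$ in which
the exponents of each $u_j$ lie in $[-b,a-w/2]$ and the exponents of each $y_k$
lie in $[-b,a+w/2]$.

\begin{defn}
For $w\ge0$, $w\equiv2a\bmod2$, let $\cT_w^{a,b}$ be the space of sequences
$G=(G_\ell)_{\ell\ge0}$, called towers, such that
$G_\ell\in\Lambda^{a,b}_{w+\ell,\ell}$ and
\begin{equation}
G_{\ell+1}(u,-t\,|\,y,t)=G_\ell(u|y).
\label{cancel}
\end{equation}
For a tower $G$ we denote by $f_G$ the sequence whose $(w+2\ell)$-particle member
is $f_{G_\ell}$, and whose members with $n<w$ are zero.
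\end{defn}

Relation (\ref{cancel}) is preserved by products, and it holds for
\[
E=\frac{\prod_ju_j}{\prod_k(-y_k)},\qquad
\pi_m=\sum_ju_j^m-\sum_k(-y_k)^m\quad(m\in\Z,\ m\ne0).
\]
For a partition $\lambda$ let $s_\lambda$ be the Schur function with the $m$-th
power sum replaced by $\pi_m$. Let $\bar s_\lambda$ be the same with $\pi_{-m}$.
We consider the products
\begin{equation}
E^c\,s_\lambda\,\bar s_\mu,\qquad
\begin{array}{ll}
\lambda_1\le a-\frac w2-c,&\lambda_1'\le a+\frac w2+c,\\[2pt]
\mu_1\le b+c,&\mu_1'\le b-c,
\end{array}
\label{prod}
\end{equation}
where $c\in\Z$ and the prime denotes the conjugate partition.
Finally, for $r=1,2$ and $G\in\Lambda_{p+r,\ell-r}$, define
\begin{equation}
(F_rG)(u|y)=\sum_{A\subset\{1,\dots,\ell\},\ |A|=r}\
\frac{\prod_{k\in A}\prod_j(y_k+u_j)}{\prod_{k\in A,\,k'\notin A}(y_k-y_{k'})}\,
G(u,y_A|y_{A^c}).
\label{F}
\end{equation}
On towers we put $(F_rG)_\ell=F_rG_{\ell-r}$, which is zero for $\ell<r$.

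\sub{4.3}{Classification}
\begin{theorem}\label{main}
Let $2a$ and $b$ be non-negative integers.
\begin{description}
\item[(1).] The space $\cO^{a,b}$ has dimension $4^{a+b}$, and its character is
given by {\rm(\ref{char})}. As an $sl_2$-module it is isomorphic to
$V^{\otimes(2a+2b)}$.
\item[(2).] For $m\equiv2a\bmod2$ the space $\cM_m^{a,b}$ has dimension
$\binom{2a+2b+1}{m}$. Each of its elements is the initial form factor of an
$m$-minimal operator in $\cO^{a,b}$.
\item[(3).] The products {\rm(\ref{prod})} form a basis of $\cT_w^{a,b}$. The map
$G\mapsto f_G$ sends $\cT_w^{a,b}$ onto the space of highest weight vectors of
weight $w$ in $\cO^{a,b}$, and its kernel is
$F_1\cT^{a,b}_{w+2}+F_2\cT^{a,b}_{w+4}$.
\end{description}
\end{theorem}

The proof occupies section \ref{proof}.

\sub{4.4}{Examples}
An even local operator with bounded form factors is a multiple of the identity,
since $\dim\cO^{0,0}=1$. The operators in $\bigcup_a\cO^{a,0}$, with $2a$ of fixed
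parity, have the level one character
$\sum_{c\in a+\Z}q^{c^2}z^{2c}/\prod_{k\ge1}(1-q^k)$. Thus the chiral space is
characterized by boundedness at $x_n\to0$.

For $w=2$ the towers $1$ and $E^{-1}$ give, up to sign, the cycles
$X^3\wedge X^5\wedge\dots\wedge X^{n-1}$ and
$\prod_jx_j^{-1}\,X\wedge X^3\wedge\dots\wedge X^{n-3}$ of the two $su(2)$ currents.
For odd $m$ we have $\pi_m=\sum_jx_j^m$, a local integral of motion.
The generating function of the $\bar s_{(k)}$ is the factor $Q_{n(+)}$ of
\cite[\S6]{NT} with $r=0$, evaluated at $X_k=y_k^{-1}$. The reduction in
Lemma \ref{interp} allows us to apply it any number of times.

\section{Proof of Theorem \ref{main}}\label{proof}
Put $\Pi=\prod_{j,k}(u_j+y_k)\in\Lambda_{p,\ell}$, and let $N^{a,b}_{p,\ell}$ be the
space of multiples of $\Pi$ in $\Lambda^{a,b}_{p,\ell}$. Thus
\begin{equation}
N^{a,b}_{p,\ell}=\{\,\Pi g\ |\ g\in\Lambda_{p,\ell}\text{ has all exponents in }
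[-b,a-n/2]\,\}.
\label{N}
\end{equation}
We establish four facts in turn.
\begin{description}
\item[(a).] Every tower gives an operator in $\cO^{a,b}$.
\item[(b).] Every element of $N^{a,b}_{p,\ell}$ is the first member of a tower.
\item[(c).] The spaces $N^{a,b}_{p,\ell}$ have a common basis over $R_n$, adapted to
$F_1$ and $F_2$.
\item[(d).] Every highest weight vector of $\cM^{a,b}_n$ comes from some
$N^{a,b}_{p,\ell}$.
\end{description}

\sub{5.1}{Proof of (a)}
Any cycle has the partial fraction expansion
\begin{equation}
\frac{P}{\prod_k\Theta_-(X_k)}=\sum_{|M|=\ell}\kappa_M
\Asym\prod_{k}\frac1{1-x_{m_k}X_k},\qquad
\kappa_M=\frac{P(x_M^{-1}|x)}{\prod_{j\in M}\prod_{k\ne j}(1-x_k/x_j)}.
\label{pf}
\end{equation}

\begin{lemma}\label{growth}
Let $2\ell\le n$, and let $\beta_1,\dots,\beta_{n-1}$ be distinct and real. Then
$\psi_P$ is holomorphic on the strip away from the points $\beta_j+\pi i$.
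If all $\kappa_M$ are $O(|x_n|^\sigma)$ as $x_n\to\infty$, then
$|\psi_P|\le|x_n|^{\sigma+o(1)}$ as $x_n\to\infty$. The same holds for $x_n\to0$.
\end{lemma}

\pf The poles of the integrand belong to the two sets which $C$ separates.
For $\beta_n$ in the strip these sets meet only if $\beta_n=\beta_j+\pi i$.
This proves the first claim.

For large $|\operatorname{Re}\beta_n|$ choose $C$ to be the real line with one
detour of bounded length near each $\operatorname{Re}\beta_j$, keeping a fixed
distance from all the points $\beta_j+\pi i\Z$. On $C$ the factors $(1-x_jX)^{-1}$
and $(\alpha-\beta_j+\pi i)/(\alpha-\beta_j)$ are bounded, and by Stirling's formula
$|\phi(\alpha)|\le\text{const}\prod_j(1+|\alpha-\beta_j|)^{-1/2}$.
Since $1+|\alpha|\le(1+|\alpha-\beta_n|)(1+|\beta_n|)$, the integrand which
multiplies $\kappa_M$ is at most
\[
\text{const}\,(1+|\beta_n|)^{3\ell/2}\prod_k(1+|\alpha_k|)^{\ell-2-n/2}.
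\]
As $\ell-2-n/2\le-2$, its integral grows at most like a power of $|\beta_n|$.
\qed

For $P=P_G$ formula (\ref{PG}) gives
\[
\kappa_M=\prod_{j<k,\ j,k\in M}\frac{x_k+x_j}{x_k-x_j}\cdot
\frac{G[M]}{\prod_{j\in M,\,k\notin M}(x_j-x_k)}.
\]
We have $(a+w/2)-p=(a-w/2)-\ell=a-n/2$. Hence, for $G\in\Lambda^{a,b}_{p,\ell}$ and $p\ge\ell$,
\begin{equation}
|\psi_{P_G}|\le|x_n|^{a-\frac n2+o(1)}\quad(x_n\to\infty),\qquad
|\psi_{P_G}|\le|x_n|^{-b+o(1)}\quad(x_n\to0).
\label{bound}
\end{equation}

\begin{prop}\label{local}
If $G\in\cT_w^{a,b}$, then $f_G$ is a highest weight vector of weight $w$ in
$\cO^{a,b}$. If $G$ is homogeneous of degree $d$, then $f_G$ has spin $w^2/4+d$.
\end{prop}

\pf We check (\ref{link}) for $P=P_{G_\ell}$ and $P'=P_{G_{\ell-1}}$. Both sides are
skew-symmetric and of degree at most $n-1$ in each $X_k$. So it suffices to
compare them at distinct $X_k\in\{x_1^{-1},\dots,x_{n-2}^{-1},\pm t^{-1}\}$.
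If some $X_k$ is $t^{-1}$ or $-t^{-1}$, the left hand side vanishes by
skew-symmetry or by (\ref{PG}) respectively, and so does the right hand side.
Otherwise we apply (\ref{PG}) with $y_\ell=t$ and $u_p=-t$. The equality follows
from (\ref{cancel}) and
\[
t^{-p}\prod_{k<\ell}\Big(\frac{y_k}t-\frac t{y_k}\Big)y_k^{-p}
=t^{1-n}\prod_{k<\ell}\Big(1-\frac{t^2}{y_k^2}\Big)y_k^{1-p}.
\]
Now (I), (II), (III) follow from Theorems \ref{kernel} and \ref{residue},
Lemma \ref{growth} and \S2.3. The bound (IV)$_{a,b}$ follows from (\ref{Z}) and
(\ref{bound}).

Give $X_k$ the degree $-1$. Then $P_{G_\ell}$ has degree $d-p\ell$.
Shifting the $\alpha_k$ together with the $\beta_j$, we find the spin
$n^2/4+d-p\ell=w^2/4+d$.
\qed

\sub{5.2}{Proof of (b)}
\begin{prop}\label{lift}
The products {\rm(\ref{prod})} form a basis of $\cT_w^{a,b}$. For every
$H\in N^{a,b}_{w+\ell,\ell}$ there is $G\in\cT_w^{a,b}$ with $G_\ell=H$ and $G_k=0$
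for $k<\ell$.
\end{prop}

\pf By (\ref{cancel}) the first non-zero member of a tower is divisible by $\Pi$.
Filter $\cT_w^{a,b}$ by the position of this member. The successive quotients
embed into the spaces $N^{a,b}_{w+\ell,\ell}$.
If $w>2a+2b$, these spaces are zero and the set (\ref{prod}) is empty.
Otherwise (\ref{N}) and Vandermonde's identity give
\begin{equation}
\dim\cT_w^{a,b}\le\sum_{\ell\ge0}\binom{a+b-w/2}{\ell}\binom{a+b+w/2}{w+\ell}
=\binom{2a+2b}{a+b+w/2}.
\label{upper}
\end{equation}

On the other hand $s_\lambda=\sum_\nu s_\nu(u)s_{\lambda'/\nu'}(y)$ in terms of
ordinary Schur functions \cite{M}. Thus $s_\lambda$ has degree at most $\lambda_1$
in each $u_j$ and at most $\lambda'_1$ in each $y_k$. It follows that the products
(\ref{prod}) belong to $\cT_w^{a,b}$. Their number is
\[
\sum_c\binom{2a}{a+w/2+c}\binom{2b}{b-c}=\binom{2a+2b}{a+b+w/2}.
\]
They are linearly independent. Indeed, for $p>2L$ the functions
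$E,\pi_{\pm1},\dots,\pi_{\pm L}$ are algebraically independent, because their
Jacobian matrix in the variables $\log u_j$ has rows proportional to
$(u_j^m)_j$, $-L\le m\le L$.
So equality holds in (\ref{upper}), and all the embeddings are onto.
\qed

\sub{5.3}{Proof of (c)}
Let $e_1,\dots,e_n$ be the standard basis of $\C^n$, and put
$e_M=e_{m_1}\wedge\dots\wedge e_{m_\ell}$. After extension of scalars to rational
functions of $x$, the map
\[
\iota(P)=\sum_MP(x_M^{-1}|x)\prod_{j\in M}\frac2{\Theta_+(x_j^{-1})}\;e_M
\]
is an isomorphism of exterior algebras. Write
$\rho_M=\prod_{j<k,\ j,k\in M}(x_j-x_k)/(x_j+x_k)$. Direct substitution gives
\begin{equation}
\iota(P_G)=\sum_M\rho_M\frac{G[M]}{\Pi[M]}\,e_M,\qquad
\iota(\Xi_1)=\sum_je_j,\qquad
\iota(-\tfrac12\Xi_2)=\sum_{|A|=2}\rho_Ae_A .
\label{iota}
\end{equation}

\begin{lemma}\label{Flem}
The operator $F_r$ is $R_n$-linear. It maps $N^{a,b}_{p+r,\ell-r}$ to
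$N^{a,b}_{p,\ell}$ and $\cT^{a,b}_{w+2r}$ to $\cT^{a,b}_w$. Moreover
\begin{equation}
P_{F_1G}=\Xi_1\wedge P_G,\qquad P_{F_2G}=-\tfrac12\,\Xi_2\wedge P_G .
\label{FXi}
\end{equation}
In particular $F_1^2=0$ and $F_1F_2=F_2F_1$.
\end{lemma}

\pf The sum (\ref{F}) is symmetric in $y$ and has at most simple poles at
$y_k=y_{k'}$. So it is a Laurent polynomial. Letting one variable tend to $0$ or
$\infty$ in each term, we see that $F_r$ maps $\Lambda^{a,b}_{p+r,\ell-r}$ to
$\Lambda^{a,b}_{p,\ell}$. If $u_p=-t$ and $y_\ell=t$, the terms with $\ell\in A$
vanish, and in the others the factors $y_k-t$ cancel. Hence (\ref{cancel}) is
preserved. With $g=G/\Pi$ we can rewrite (\ref{F}) as
\begin{equation}
\frac{F_rG}{\Pi}=\sum_{|A|=r}\ \prod_{k\in A,\,k'\notin A}
\frac{y_k+y_{k'}}{y_k-y_{k'}}\;g(u,y_A|y_{A^c}).
\label{Fg}
\end{equation}
So multiples of $\Pi$ go to multiples of $\Pi$. Finally, for $A\subset M$,
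\[
\rho_Ae_A\wedge\rho_{M\setminus A}e_{M\setminus A}
=\prod_{k\in A,\,k'\in M\setminus A}\frac{x_k+x_{k'}}{x_k-x_{k'}}\;\rho_Me_M .
\]
Together with (\ref{iota}) and (\ref{Fg}) this gives (\ref{FXi}).
\qed

Call $T\subset\{1,\dots,n\}$ a {\it ballot set} if $|T\cap[1,j]|\le j/2$ for all
$j$. For $2\ell\le n$ there are $K_{n,\ell}$ ballot sets of size $\ell$, hence
$\binom n\ell$ of size at most $\ell$. The letter $T$ will always denote a ballot
set.

\begin{lemma}\label{ext}
Put $\xi_1=\sum_je_j$ and $\xi_2=\sum_{j<k}e_j\wedge e_k$. For $2\ell\le n$ the
elements $\xi_1^\epsilon\wedge\xi_2^r\wedge e_T$ with $\epsilon\in\{0,1\}$ and
$\epsilon+2r+|T|=\ell$ form a basis of $\wedge^\ell\C^n$.
\end{lemma}

\pf Their number is $\binom n\ell$, so we need only show that they span.
By induction on $\ell$ it suffices to prove that the $e_T$ span modulo the ideal
$J$ generated by $\xi_1$ and $\xi_2$.

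Suppose $M$ is not a ballot set. The first $j$ violating the condition is odd, say
$j=2s-1$, and $M'=M\cap[1,j]$ has $s$ elements. Let $\xi_1',\xi_2'$ be the
analogues of $\xi_1,\xi_2$ for $\C^{2s-1}$. In the quotient $\C^{2s-1}/\C\xi_1'$,
with the basis $e_2,\dots,e_{2s-1}$, the element $\xi_2'$ becomes
$\sum_{2\le k<k'}e_k\wedge e_{k'}$. This has Pfaffian $1$. By the Lefschetz
property of a symplectic space of dimension $2s-2$, multiplication by it maps
$\wedge^{s-2}$ onto $\wedge^s$. Therefore
$e_{M'}=\xi_1'\wedge\eta_1+\xi_2'\wedge\eta_2$ with $\eta_1,\eta_2\in\wedge\C^{2s-1}$.

Put $M''=M\setminus M'$. The difference
$e_M-(\xi_1\wedge\eta_1+\xi_2\wedge\eta_2)\wedge e_{M''}$ is a combination of $e_L$
such that $L\setminus[1,j]$ strictly contains $M''$. For these $L$ we have
$\sum_{k\in L}2^k>\sum_{k\in M}2^k$. Descending induction on this sum shows that
$e_M$ lies in the span of the $e_T$ modulo $J$.
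\qed

A {\it descent} of $T$ is an index $j$ with $j\notin T$ and $j+1\in T$. Let $d(T)$
be the number of descents. Deleting the places $j$ and $j+1$ gives a bijection
from the ballot sets of size $\ell$ with a descent at $j$ to the ballot subsets of
$\{1,\dots,n-2\}$ of size $\ell-1$. Hence
\begin{equation}
\sum_{|T|=\ell}d(T)=(n-1)K_{n-2,\ell-1},\qquad
\sum_{|T|\le\ell}d(T)=(n-1)\binom{n-2}{\ell-1}.
\label{desc}
\end{equation}
Both sums are zero for $\ell=0$.
Let $\nu_j$ be the number of descents of $T$ which are $\ge j$, so that
$d(T)=\nu_1\ge\dots\ge\nu_n=0$. Define $g_T\in\Lambda_{n-|T|,|T|}$ as the monomial
symmetric polynomial in $u$ with the exponents $(\nu_j)_{j\notin T}$, times the one
in $y$ with the exponents $(\nu_j)_{j\in T}$. For $|T|\le\ell$ set
\[
G_{T,\ell}=F_1^\epsilon F_2^r(\Pi g_T),\qquad
\epsilon+2r=\ell-|T|,\quad\epsilon\in\{0,1\}.
\]
By Lemma \ref{Flem} and (\ref{Fg}), $g_{T,\ell}=G_{T,\ell}/\Pi$ is a polynomial of
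degree at most $d(T)$ in each variable. It is homogeneous of the same degree as $g_T$.

\begin{prop}\label{basis}
Let $p\ge\ell$. The cycles $P_{G_{T,\ell}}$, $|T|\le\ell$, form a basis over $\cC_n$
of the cycles in $\ell$ variables with coefficients in $\cC_n$, and
\begin{equation}
N^{a,b}_{p,\ell}=\bigoplus_{|T|\le\ell}R_n\big[-b,\,a-\tfrac n2-d(T)\big]\,G_{T,\ell}.
\label{dec}
\end{equation}
\end{prop}

\pf Put $x_j=\tau^{n-j}$ and let $\tau\to\infty$. Then $\rho_M\to1$, and the
monomial $x^\nu$ dominates its other rearrangements. So, for $|M|=|T|$, the ratio
$g_T[M]/x^\nu$ tends to $1$ if $M$ and $T$ have equally many elements in each level
set of $\nu$, and to $0$ otherwise. A level set is an interval without interior
descents, and therefore $T$ occupies an initial segment of it. Thus every such $M$
is obtained from $T$ by moving elements to the right, and is again a ballot set.
The limits of $x^{-\nu}\iota(P_{\Pi g_T})$ are consequently related to the $e_T$ of
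the same size by a unitriangular matrix. By (\ref{iota}), (\ref{FXi}) and Lemma
\ref{ext}, the limits of $x^{-\nu}\iota(P_{G_{T,\ell}})$ form a basis of
$\wedge^\ell\C^n$. Hence
\[
D=\det\big(g_{T,\ell}[M]\big)_{|M|=\ell,\ |T|\le\ell}\ne0,
\]
which proves the first claim.

Put $\delta=\binom{n-2}{\ell-1}$. At $x_j=x_k$ the rows of $D$ coincide in $\delta$
disjoint pairs, so $D$ is divisible by $\prod_{j<k}(x_j-x_k)^\delta$. By
(\ref{desc}) its degree in each variable is at most $(n-1)\delta$. Therefore $D$ is
a constant multiple of this product.

Now let $\Pi g\in N^{a,b}_{p,\ell}$. Cramer's rule gives
$g[M]=\sum_T(D_T/D)\,g_{T,\ell}[M]$, where $D_T$ is $D$ with the column $T$ replaced
by $(g[M])_M$. The determinant $D_T$ is divisible by the same product.
A permutation of the $x_j$ permutes the rows of $D_T$ and $D$ in the same way.
So $D_T/D\in R_n$. The exponents of each variable in $D_T$ lie in
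$[-b,\,a-n/2+(n-1)\delta-d(T)]$, while its lowest and highest exponents in $D$ are
$0$ and $(n-1)\delta$. This proves the inclusion $\subset$ in (\ref{dec}).
The other inclusion is clear.
\qed

\sub{5.4}{Proof of (d)}
\begin{lemma}\label{liouville}
Let $h\in\cC_n$ and $r,s\in\Z$. Suppose that, for almost all $\beta'$, the function
$h$ is holomorphic on the strip, is $o(|x_n|^{s+1})$ as $x_n\to\infty$ and is
$o(|x_n|^{r-1})$ as $x_n\to0$. Then $h\in R_n[r,s]$.
\end{lemma}

\pf For such $\beta'$, $h$ is a holomorphic function of $x_n\in\C^\times$, hence a
Laurent polynomial with exponents in $[r,s]$. So the meromorphic function
$\prod_{k=r}^s(\partial/\partial\beta_n-k)\,h$ vanishes almost everywhere on
$\mathbb{R}^n$, and therefore identically. By symmetry the same equation holds in
every $\beta_j$. The solutions of this system are the Laurent polynomials with all
exponents in $[r,s]$.
\qed

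\begin{prop}\label{complete}
Let $p\ge\ell$. The map $G\mapsto f_G$ kills the summands of {\rm(\ref{dec})} with
$|T|<\ell$. It maps the sum of those with $|T|=\ell$ isomorphically onto the space
of highest weight vectors of weight $w$ in $\cM_n^{a,b}$.
\end{prop}

\pf We may assume $n\ge1$. The first claim follows from (\ref{FXi}) and Theorem
\ref{kernel}. By Propositions \ref{local} and \ref{lift} and \S2.3, the map sends
$N^{a,b}_{p,\ell}$ into $\cM^{a,b}_n$.
For $|T|=\ell$ let $\psi_T$ be the integral $\psi_P$ with $P=P_{\Pi g_T}$.
Since $\Pi g_T\in N^{n/2+d(T),\,0}_{p,\ell}$ and $Z_n$ does not vanish at
$\beta_j+\pi i$, Lemma \ref{growth} shows that $\psi_T$ is holomorphic on the whole
strip for almost all $\beta'$. By (\ref{bound}),
\begin{equation}
|\psi_T|\le|x_n|^{d(T)+o(1)}\quad(x_n\to\infty),\qquad
|\psi_T|\le|x_n|^{o(1)}\quad(x_n\to0).
\label{psiT}
\end{equation}

\medskip\noindent
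(i). {\it The $\psi_T$ are linearly independent over the field of meromorphic
functions.}

Apply the first claim of Proposition \ref{basis} to $\ell-1$ and $\ell-2$, and use
Lemma \ref{Flem}. It shows that the kernel in Theorem \ref{kernel} is spanned by the
$P_{G_{T,\ell}}$ with $|T|<\ell$. Hence the $\psi_T$ are independent over $\cC_n$.
Suppose that $\sum h_T\psi_T=0$ is a shortest non-trivial relation with meromorphic
coefficients, one of which is $1$. By (\ref{q1}) and (\ref{q2}) it remains true
when the arguments of the $h_T$ are permuted or shifted by $2\pi i$. As the relation
is shortest, the $h_T$ do not change. So $h_T\in\cC_n$, a contradiction.

\medskip\noindent
(ii). {\it The determinant.}

There are $K_{n,\ell}=\dim W_{n,\ell}$ functions $\psi_T$. Let $\Delta$ be their
determinant in a fixed basis of $W_{n,\ell}$, and put $\delta'=K_{n-2,\ell-1}$.
We claim that
\begin{equation}
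\Delta=\text{const}\cdot\Delta_0,\qquad
\Delta_0=\prod_{j<k}\Big(\frac{x_j+x_k}{\beta_j-\beta_k+\pi i}\Big)^{\delta'},
\qquad\text{const}\ne0 .
\label{det}
\end{equation}
The eigenvalue $-1$ of $\sP_{j,j+1}$ on $W_{n,\ell}$ has multiplicity $\delta'$,
since its eigenvectors are obtained by inserting $\mathbf e_0$ into
$W_{n-2,\ell-1}$. So (\ref{q1}) and (\ref{q2}) give
\begin{align*}
\Delta(\dots,\beta_{j+1},\beta_j,\dots)
&=\Big(\frac{\beta_j-\beta_{j+1}+\pi i}{\beta_{j+1}-\beta_j+\pi i}\Big)^{\delta'}
\Delta(\beta_1,\dots,\beta_n),\\
\Delta(\beta_2,\dots,\beta_n,\beta_1)
&=(-1)^{(n-1)\delta'}\Delta(\beta_1-2\pi i,\beta_2,\dots,\beta_n).
\end{align*}
The function $\Delta_0$ satisfies the same equations, and thus
$\Delta/\Delta_0\in\cC_n$. For real $\beta'$ it has neither zeros nor poles on the
strip, because the zero of $x_j+x_n$ cancels against the denominator. Moreover
\begin{equation}
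|\Delta_0|=|x_n|^{(n-1)\delta'+o(1)}\quad(x_n\to\infty),\qquad
|\Delta_0|=|x_n|^{o(1)}\quad(x_n\to0).
\label{D0}
\end{equation}
By (\ref{desc}) we have $\sum_{|T|=\ell}d(T)=(n-1)\delta'$. So (\ref{psiT}) gives
$|\Delta/\Delta_0|\le|x_n|^{o(1)}$ at both ends, and $\Delta/\Delta_0$ is constant
by Lemma \ref{liouville}. It is not zero by (i).

\medskip\noindent
(iii). {\it The coefficients of an arbitrary solution.}

Let $f\in\cM_n^{a,b}$ take its values in $W_{n,\ell}$. Then
\[
f/Z_n=\sum_{|T|=\ell}h_T\psi_T,\qquad h_T=\Delta_T/\Delta,
\]
where $\Delta_T$ is $\Delta$ with $\psi_T$ replaced by $f/Z_n$. As $\Delta_T$ obeys
the same two equations as $\Delta$, we have $h_T\in\cC_n$.
By (\ref{det}), for almost all $\beta'$ the only possible singularities of $h_T$ on
the strip are simple poles at the zeros $\beta_j$ and $\beta_j+2\pi i$ of $Z_n$.
A non-zero symmetric function has even order along the hyperplane
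$\beta_n=\beta_j$. By periodicity the same is true along $\beta_n=\beta_j+2\pi i$.
For almost all $\beta'$ these are also the orders of $h_T$ as a function of
$\beta_n$. So the poles are absent.

Finally (IV)$_{a,b}$, (\ref{Z}), (\ref{psiT}) and (\ref{D0}) give
\[
|h_T|\le|x_n|^{a-\frac n2-d(T)+\frac14+o(1)}\quad(x_n\to\infty),\qquad
|h_T|\le|x_n|^{-b-\frac14+o(1)}\quad(x_n\to0).
\]
Since $a-n/2$ and $b$ are integers, Lemma \ref{liouville} shows that
$h_T\in R_n[-b,\,a-n/2-d(T)]$. This proves surjectivity. Injectivity follows from (i).
\qed

\sub{5.5}{End of the proof}
Let $\cO_m\subset\cO^{a,b}$ be the subspace of $m$-minimal operators. Taking the
initial form factor embeds the $sl_2$-module $\cO_m/\cO_{m+2}$ into $\cM_m^{a,b}$.
By Propositions \ref{local}, \ref{lift} and \ref{complete}, the image contains all
highest weight vectors. Hence
\begin{equation}
\cO_m/\cO_{m+2}\simeq\cM_m^{a,b}.
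\label{gr}
\end{equation}
For $m>2a+2b$ the intervals in (\ref{dec}) are empty, so $\cM_m^{a,b}=0$. Then
$\cO_m=\cO_{m+2}=\cdots$, that is, $\cO_m=0$. In particular $\cO^{a,b}$ is finite
dimensional.

We prove (3). Let $f\in\cO^{a,b}$ be a highest weight vector of weight $w$.
By Proposition \ref{complete} its first non-zero member is $f_H$ for some
$H\in N^{a,b}_{w+\ell,\ell}$. Lift $H$ to a tower $G$ by Proposition \ref{lift}, and
replace $f$ by $f-f_G$. After finitely many steps we reach zero, so the map is onto.
Its kernel contains $F_1\cT^{a,b}_{w+2}+F_2\cT^{a,b}_{w+4}$ by (\ref{FXi}) and
Theorem \ref{kernel}. Conversely let $f_G=0$, and let $G_\ell$ be the first non-zero
member of $G$. By Proposition \ref{complete} it involves only the summands of
(\ref{dec}) with $|T|<\ell$. So $G_\ell=F_1H_1+F_2H_2$ with
$H_r\in N^{a,b}_{p+r,\ell-r}$. Lift $H_1$ and $H_2$ to towers, subtract their images
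under $F_1$ and $F_2$ from $G$, and repeat. The process again terminates, which
proves (3).

By (3) and Proposition \ref{local}, $\cO^{a,b}$ has a basis of vectors of definite
spin and weight. Let $w=n-2\ell\ge0$. The weight $w$ subspace of $\cM_n^{a,b}$ is the
direct sum of the descendants of the highest weight vectors of weight $n-2k$,
$k\le\ell$. For a homogeneous $h\in R_n$, the function $f_{h\Pi g_T}$ has spin
$n^2/4+\deg h+\deg g_T$. This equals $w^2/4+\deg(hG_{T,\ell})$, since
$\deg\Pi=p\ell$ in $\Lambda_{p,\ell}$. Write $\ch_q$ for the generating function of
degrees. Comparing Proposition \ref{complete} with (\ref{dec}), we obtain
\begin{equation}
\text{coefficient of $z^w$ in }\ch\cM^{a,b}_n=q^{w^2/4}\ch_qN^{a,b}_{p,\ell}.
\label{chM}
\end{equation}
Put $q=1$ and $k=a+b-n/2$, and suppose $k\ge0$. By (\ref{N}) and the symmetry $w\mapsto-w$,
\[
\dim\cM^{a,b}_n=\sum_{\ell=0}^n\binom{k+\ell}{\ell}\binom{k+n-\ell}{n-\ell}
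=\binom{2k+n+1}{n}=\binom{2a+2b+1}{n}.
\]
For $k<0$ the first and the last terms are both zero. With (\ref{gr}) this proves (2).

Now sum (\ref{chM}) over $n$. By (\ref{gr}) and Proposition \ref{lift}, the
coefficient of $z^w$ in $\ch\cO^{a,b}$ is $q^{w^2/4}\ch_q\cT^{a,b}_w$. The product
(\ref{prod}) has degree $cw+|\lambda|-|\mu|$, so this coefficient is
\[
\sum_cq^{(c+w/2)^2}\begin{bmatrix}2a\\ a+c+w/2\end{bmatrix}_q\,
q^{-c^2}\begin{bmatrix}2b\\ b-c\end{bmatrix}_{q^{-1}} .
\]
It is the coefficient of $z^w$ in $\chi_a(q,z)\chi_b(q^{-1},z)$. Both sides of
(\ref{char}) are invariant under $z\mapsto z^{-1}$, so (\ref{char}) holds.
At $q=1$ it reads $(z+z^{-1})^{2a+2b}$. This proves (1).
\qed

\section{Completeness of cycles}
Following \cite{JMMT}, call a cycle {\it minimal} if the left hand side of
(\ref{link}) vanishes. An {\it $\infty$-cycle} is a sequence of cycles in which
consecutive members satisfy (\ref{link}). By the proof of Proposition \ref{local},
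a tower gives an $\infty$-cycle, and $P_G$ is minimal if $\Pi$ divides $G$.
The next statement is the conjecture of \cite{JMMT} for form factors of exponential
growth. No uniformity in $n$ is required.

\begin{cor}
Let $f$ be a local operator which is a highest weight vector of weight $w$.
Suppose that each $f_n$ satisfies {\rm(IV)}$_{a,b}$ for some $a,b$ depending on $n$.
Then there is an $\infty$-cycle $(P_n)$ such that
$f_n=\gamma_{n,\ell}Z_n\psi_{P_n}$ for all $n=w+2\ell$.
Its first non-zero member is a minimal cycle.
\end{cor}

\pf The first non-zero member of $f$ lies in some $\cM^{a,b}_n$. By Propositions
\ref{complete} and \ref{lift} we can remove it by subtracting $f_G$, where $G$ is a
tower beginning at the same place. The difference again satisfies the hypothesis.
The towers obtained by repeating this step begin later and later. Their sum is
therefore finite in each member, and it gives the required $\infty$-cycle.
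\qed

We also obtain Nakayashiki's conjecture on the vanishing of the residue \cite{N1},
understood modulo the kernel of $\psi$ as in \cite{JMMT}.

\begin{cor}
Let $P$ be a cycle with $2\ell\le n$, and suppose that $\psi_P$ has no pole at
$\beta_n=\beta_{n-1}+\pi i$. Then $\psi_P=\psi_Q$ for a minimal cycle $Q$.
If the coefficients of $P$ are polynomials, those of $Q$ can be taken to be
polynomials.
\end{cor}

\pf The $\kappa_M$ in (\ref{pf}) are rational functions of $x$. By Lemma
\ref{growth}, (\ref{Z}) and \S2.3, $Z_n\psi_P$ lies in some $\cM^{a,b}_n$.
Proposition \ref{complete} gives $Q=P_G$ with $G\in N^{a,b}_{p,\ell}$.
If the coefficients of $P$ are polynomials, its $\kappa_M$ are bounded as $x_n\to0$,
so we may take $b=0$. Then the $\kappa_M$ of $P_G$ are bounded as $x_n\to0$.
By (\ref{pf}) so is $P_G$, and its coefficients are polynomials.
\qed

\appendix
\section{Appendix}
The table gives towers for a basis of the highest weight vectors of the
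$16$-dimensional space $\cO^{1,1}$. The last column is the dimension of the
$sl_2$-module which the operator generates.
The space $\cT_2^{1,1}$ has the basis $1$, $E^{-1}$, $\pi_{-1}$, $E^{-1}\pi_1$.
The kernel $F_1\cT^{1,1}_4$ is spanned by $E^{-1}\pi_1-\pi_{-1}$, and this relation
is the conservation law of the current.

\begin{center}
\begin{tabular}{|c|c|c|c|c|}\hline
{\it Weight}&{\it Tower}&{\it Spin}&{\it Minimality}&{\it Dimension}\\ \hline
$0$&$1$&$0$&$0$&$1$\\
$0$&$E-1$&$0$&$2$&$1$\\
$2$&$1$&$1$&$2$&$3$\\
$2$&$E^{-1}$&$-1$&$2$&$3$\\
$2$&$\pi_{-1}$&$0$&$2$&$3$\\
$4$&$E^{-1}$&$0$&$4$&$5$\\ \hline
\end{tabular}
\end{center}

\end{document}
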